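\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The order of the star chromatic number of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that every graph of maximum degree $\Delta$ has a star coloring with $O(\Delta^{3/2}/\sqrt{\log\Delta})$ colors. This matches the lower bound given by Fertin, Raspaud and Reed in 2004 and closes the gap that they left open.

The coloring is built by repeated applications of a weighted form of Rosenfeld's counting argument. The other main ingredient is a structural observation: once a few pairs of vertices are required to have distinct colors, the conflicts between the remaining pairs can be arranged to form a graph with no large clique.
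\end{abstract}

\section{Introduction}
A proper coloring of the vertices of a graph is a \emph{star coloring} if no path on four vertices receives only two colors. Equivalently, any two color classes induce a forest of stars. The \emph{star chromatic number} $\chi_s(G)$ is the least number of colors in a star coloring of $G$. For instance, the cycle of length $4$ needs three colors and the cycle of length $5$ needs four.

This notion goes back to Gr\"unbaum \cite{Grunbaum}. Let $\chi_s(\Delta)$ be the largest star chromatic number of a graph of maximum degree at most $\Delta$. Following the work of Alon, McDiarmid and Reed on acyclic colorings \cite{AMR}, Fertin, Raspaud and Reed \cite{FRR} proved that, for some $c>0$,
\begin{equation}\label{eqFRR}
c\,\frac{\Delta^{3/2}}{\sqrt{\log\Delta}}\le\chi_s(\Delta)\le\lceil20\Delta^{3/2}\rceil\,.
\end{equation}
The lower bound comes from random graphs and the upper bound from the Lov\'asz Local Lemma. The leading constant of the upper bound was lowered to $4.34$ by Ndreca, Procacci and Scoppola \cite{NPS} and to $2\sqrt2$ by Esperet and Parreau \cite{EP} (see also \cite{WW}). To our knowledge, the order of $\chi_s(\Delta)$ has remained open.

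In this article, we show that the lower bound is the right one. Theorem \ref{thmstar} and \eqref{eqFRR} give
$$\chi_s(\Delta)=\Theta\left(\frac{\Delta^{3/2}}{\sqrt{\log\Delta}}\right)\,.$$

Our starting point is the argument that Rosenfeld introduced for non-repetitive colorings \cite{Rosenfeld} and that Wanless and Wood turned into a general framework \cite{WW}. One proves by induction that each new vertex multiplies the number of valid colorings by at least a fixed factor, and one bounds the bad extensions by erasing a few vertices and applying the induction hypothesis. We use a version in which the sets to be erased carry weights, similar to the fractional hitting sets of Harris and Srinivasan \cite{HS}. It lets us forbid small configurations and, in the same induction, bound sums that involve polynomially many vertices.

We first use it to split the graph into classes that interact sparsely. Then we use it repeatedly to color these classes in rounds. Several ideas in these two steps are borrowed. Separating the pairs of large codegree is from \cite{AMR}, and splitting a graph at random to remove small subgraphs is from \cite{AKS}. Coloring in rounds with weights controlled by an entropy and an energy is Johansson's method (see \cite[Chapter 13]{MR}). We also rely on one lemma of the recent preprint of OpenAI on clique-free graphs \cite{OpenAI}, which we state as Theorem \ref{thmadjust}, and our cost function is modeled on the potential used there. Logarithmic savings are known for colorings with conflicts of small codegree \cite{DP}, but these results do not apply here: a single pair of vertices may lie in more conflicts than there are colors.

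Section \ref{sectech} presents the counting argument. Section \ref{secstar} reduces star coloring to the coloring of what we call conflict systems, and Section \ref{secsystems} colors these systems. We conclude with some remaining questions. Graphs are finite, logarithms are natural and $x^+=\max(x,0)$.

\section{A first bound and the proof technique}\label{sectech}
We recall how the counting argument gives the known bound, and then we state the form of it that we need.

\subsection{A first bound}
The following bound is known \cite{EP,WW} and only serves as an illustration.
\begin{theorem}
Every graph $G$ of maximum degree at most $\Delta\ge1$ satisfies $\chi_s(G)\le\lceil\Delta+2\sqrt2\Delta^{3/2}\rceil$.
\end{theorem}
\begin{proof}
Let $q$ be this bound, let $\alpha=\sqrt2\Delta^{3/2}$ and let $C(G)$ count the star colorings of $G$ with $q$ colors. We show by induction that $C(G)\ge\alpha C(G-v)$ for every vertex $v$. Among the $qC(G-v)$ extensions of star colorings of $G-v$, at most $\Delta C(G-v)$ are improper. The other bad extensions use two colors on one of the at most $2\Delta^3$ paths on four vertices through $v$. Given the path and a neighbor $u$ of $v$ on it, such an extension is determined by its restriction to $G-v-u$. By induction, $C(G)\ge(q-\Delta-2\Delta^3/\alpha)C(G-v)\ge\alpha C(G-v)$.
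\end{proof}

\subsection{The proof technique}
It is convenient to count with probabilities. Let $(\omega_x)_{x\in V}$ be finitely many independent random variables. Suppose that each $S\subseteq V$ is declared \emph{valid} or not according to $(\omega_x)_{x\in S}$, that $\emptyset$ is valid, and that subsets of valid sets are valid. Let $C(S)$ be the probability that $S$ is valid.

A \emph{cover at $x$} is a finite family of events $A$, each with a weight $\gamma_A\ge0$ and a set $V(A)$ of variables that determines it, such that $\sum_A\gamma_A\one_A\ge1$ whenever some set $S$ is not valid while $S\setminus\{x\}$ is.

\begin{lemma}\label{lemcount}
Let $0<\alpha<1$. Suppose that every $x\in V$ has a cover with
\begin{equation}\label{eqcover}
\sum_A\gamma_A\Prob(A)\,\alpha^{-|V(A)|}\le1-\alpha\,.
\end{equation}
Then $C(S)\ge\alpha C(S\setminus\{x\})$ for all $x\in S\subseteq V$. In particular, $C(V)>0$.
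\end{lemma}
\begin{proof}
We use induction on $|S|$. Let $S'=S\setminus\{x\}$. If $S'$ is valid then so is $S'\setminus V(A)$, and the latter event is independent of $A$. Hence
$$C(S')-C(S)\le\sum_A\gamma_A\Prob(A)\,C(S'\setminus V(A))\le C(S')\sum_A\gamma_A\Prob(A)\,\alpha^{-|V(A)|}\,,$$
which is at most $(1-\alpha)C(S')$.
\end{proof}

Let us sketch where the logarithm comes from. A path $uxwy$ is a conflict between the pairs $uw$ and $xy$: they cannot both be monochromatic. With $\Delta^{3/2}/L$ random colors, a vertex is in about $L^2$ violated conflicts, so one hopes that a fraction $e^{-O(L^2)}$ of the colors remains available. This is enough when $L^2$ is a small multiple of $\log\Delta$. The difficulty is that conflicts can be strongly correlated, and the rest of the article controls these correlations.

\section{Star colorings}\label{secstar}
\begin{theorem}\label{thmstar}
There is a constant $C$ such that every graph $G$ of maximum degree at most $\Delta\ge2$ satisfies
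$$\chi_s(G)\le C\frac{\Delta^{3/2}}{\sqrt{\log\Delta}}\,.$$
\end{theorem}

We deduce this from a more abstract statement. A \emph{conflict system} consists of a finite set $V$ partitioned into \emph{classes} and a graph $H$ on $V$ whose edges, called \emph{pairs}, lie inside the classes. Some pairs are \emph{forbidden}. The other pairs are the vertices of a graph $\Gamma$ without isolated vertices. The edges of $\Gamma$ are the \emph{conflicts}, and neighbors in $\Gamma$ are \emph{partners}. Let $n(e)$ be the number of partners of $e$, and let $N_2(e)$ be the set of pairs at distance $1$ or $2$ from $e$ in $\Gamma$ (empty if $e$ is forbidden). We speak of a \emph{$(D,r)$-system} if
\begin{itemize}
\item[(A1)] every vertex is in at most $D$ forbidden pairs,
\item[(A2)] $n(e)\le D\log D$ for every pair $e$, and $\sum_{e\ni v}n(e)\le D^2\log D$ for every vertex $v$,
\item[(A3)] $\Gamma$ is $K_r$-free,
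\item[(A4)] for every vertex $v$, as $e$ ranges over the pairs with an end within distance $2$ of $v$ in $H$, the sets $N_2(e)$ are disjoint, and their union has no pair in the class of $v$ and at most one pair in each other class.
\end{itemize}
A (partial) coloring of $V$ is \emph{good} if no forbidden pair is monochromatic and no two partners are both monochromatic.

\begin{theorem}\label{thmsystem}
For every $r\ge4$ there is $C_r$ such that, for all large $D$, every $(D,r)$-system has a good coloring with at most $C_rD$ colors.
\end{theorem}

This is proved in Section \ref{secsystems}. To apply it, we may assume that $\Delta$ is large. Put
$$\tau=\sqrt{\Delta\log\Delta}\,,\qquad\delta=\Delta^{1/200}\,,\qquad Q=\left\lceil\frac{\Delta^2}{\tau\delta}\right\rceil\,.$$
Two vertices of $G$ are \emph{close} if they have at least $\Delta^{0.8}$ common neighbors. An edge $xy$ is \emph{thin} if $N(x)\cap N(y)$ contains at least $\Delta^{1.9}$ ordered pairs of vertices that are not close. For fixed $x$, there are at most $\Delta^2$ such pairs in $N(x)$, and each is counted for fewer than $\Delta^{0.8}$ vertices $y$. So $x$ is in at most $\Delta^{0.9}$ thin edges. A set of two vertices is \emph{special} if they
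\begin{itemize}
\item are adjacent, or have at least $\tau$ common neighbors, or
\item are joined by at least $\Delta^{1.7}$ walks of length three, or
\item are joined by at least $\Delta^{0.45}$ paths of length two that contain a thin edge.
\end{itemize}
Each vertex is in at most $\Delta+\Delta^2/\tau+\Delta^{1.3}+2\Delta^{1.45}\le2\Delta^2/\tau$ special sets. A path $uxwy$ is \emph{ordinary} if neither of its \emph{diagonals} $uw$ and $xy$ is special. A vertex is in at most $2\Delta^3$ ordinary paths, and a set of two vertices is a diagonal of at most $2\tau\Delta$ of them.

A proper coloring $\sigma$ of $G$ defines a conflict system. Its classes are the color classes, its forbidden pairs are the monochromatic special sets, and the two diagonals of an ordinary path are partners when both are monochromatic.

\begin{lemma}\label{lemsplit}
There is an absolute constant $r$ such that, for large $\Delta$, some proper coloring $\sigma$ of $G$ with $Q$ colors defines a $(1200\delta,r)$-system.
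\end{lemma}

Theorem \ref{thmstar} follows. Indeed, let $\sigma'$ be a good coloring of this system with $O(\delta)$ colors. In the product coloring $(\sigma,\sigma')$, no special set is monochromatic and no ordinary path has two monochromatic diagonals. So it is a star coloring, and it uses $O(Q\delta)=O(\Delta^2/\tau)$ colors.

\begin{proof}[Proof of Lemma \ref{lemsplit}]
We apply Lemma \ref{lemcount} with $\alpha=0.9$ to independent uniform colors $\sigma(x)$. A set is valid if it contains no monochromatic edge and none of the three kinds of obstruction below. Edges contribute $O(\Delta/Q)=o(1)$ to \eqref{eqcover} at a given vertex $x$, and we show that each kind of obstruction also contributes $o(1)$.

\medskip\noindent\emph{Large degrees.} Consider the following counts $X$, each with a number $a_X$:
\begin{itemize}
\item the monochromatic special sets containing a given vertex, with $a_X=3\delta$,
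\item the ordinary paths with a given diagonal whose other diagonal is monochromatic, with $a_X=3\delta\log\Delta$,
\item the ordinary paths through a given vertex $v$ with two monochromatic diagonals, with $a_X=3\delta^2\log\Delta$.
\end{itemize}
The obstruction is that more than $2a_X$ of the objects counted by some $X$ lie in the set. We have $\E X\le2a_X/3$. Let $k=\lceil\log^2\Delta\rceil$, and condition on the colors of any $4k$ vertices (and of $v$ in the third case). This only changes the probability of the terms for which a special set or a diagonal has both of its vertices fixed. So the expectation grows by $O(k^2)$ in the first two cases and by $O(k^2\tau\Delta/Q+k^3)$ in the third, and it stays below $a_X$. Expanding the powers of $X$ one factor at a time, we get $\E X^k\le a_X^k$.

Now $(X/2a_X)^k$ is a nonnegative combination of indicators of events on at most $4k$ vertices each, and it is at least $1$ when the obstruction occurs. We put these weighted events in the cover. Since $x$ is involved in $O(\Delta^6)$ counts, the contribution is $O(\Delta^6\,2^{-k}\alpha^{-4k})=o(1)$. The absence of this obstruction gives (A1) and (A2).

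\medskip\noindent\emph{Large cliques.} Let $\ell=1601$. Between two partners, at least three of the four possible edges of $G$ are present. Suppose that $\Gamma$ contains $K_r$, with $r$ a large enough constant. By Ramsey's theorem, and after naming the ends suitably, we find disjoint monochromatic non-special sets $a_ib_i$ ($0\le i\le\ell$) for which one of the following holds:
\begin{enumerate}
\item $a_ia_j$, $a_ib_j$, $b_ib_j$ are edges for all $i<j$,
\item $a_ia_j$, $a_ib_j$, $b_ia_j$ are edges and $a_ia_j$ is thin, for all $i<j$,
\item $a_ia_j$, $a_ib_j$, $b_ia_j$ are edges and $a_ia_j$ is not thin, for all $i<j$.
\end{enumerate}
These are the obstructions. If one contains $x$, there are $O(\Delta^{12})$ choices for $a_0,b_0,a_\ell,b_\ell$. We claim that there are then at most $\Delta^{5.92}$ choices for each block of four of the remaining indices.

In the first case, $b_j\in N(a_0)\cap N(b_0)$ and $a_j\in N(a_\ell)\cap N(b_\ell)$, which leaves at most $\tau^2$ choices per index. In the second case, there are at most $\Delta^{0.45}$ choices for $a_j$ because $a_0b_0$ is not special, and at most $\Delta$ for $b_j$.

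In the third case, consider for instance the indices $1,2,3,4$. There are at most $\tau^4\Delta^2$ choices for $a_1,\dots,a_4,b_1,b_2$. The vertices $b_3,b_4$ lie in $N(a_1)\cap N(a_2)$. As $a_1a_2$ is not thin, there are at most $\Delta^{1.9}$ choices in which they are not close. Moreover, each neighbor of $a_3$ that is close to $b_3$ gives at least $\Delta^{0.8}$ walks of length three from $a_3$ to $b_3$. As $a_3b_3$ is not special, there are at most $\Delta\cdot\Delta^{0.9}$ choices in which $b_3,b_4$ are close. The total is at most $2\tau^4\Delta^{3.9}\le\Delta^{5.92}$, as claimed.

Since $Q^4\ge\Delta^{5.96}$ and there are $400$ blocks, the contribution is $O(\Delta^{12-16})$. The absence of these obstructions gives (A3).

\medskip\noindent\emph{Tangles.} A \emph{link} is a monochromatic special set, or an ordinary path whose diagonals are monochromatic with two different colors. A \emph{tangle} is a sequence of at most $8$ links in which every link but the first meets an earlier one, and the last link is a path that brings a new vertex but no new color. Tangles are the last obstructions.

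We first show that if $x$ is in a tangle, then $x$ is in the first link of some tangle. If $x$ appears before the last link, it suffices to reorder the earlier links. Otherwise, name the diagonals $e,f$ of the last link so that $f$ has an old vertex and $e$ has a new one. Start with this link. Continue with the other links, in a connected order starting from the old vertex of $f$, and stop at the first one that uses the color of $e$. It also has a vertex seen before with another color, so it is a path and brings no new color. Its diagonal with the color of $e$ is not $e$, so it brings a new vertex.

It is thus enough to bound the expected number of tangles starting at $x$. Given $O(1)$ colored vertices, the expected number of links that meet them is
\begin{itemize}
\item $O(\delta)$ for special sets,
\item $O(\Delta^3/Q^2+\tau\Delta/Q)=O(\delta^2\log\Delta)$ for paths with a new color,
\item $O((\Delta/Q)^i)$ for paths with $i$ new vertices and no new color.
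\end{itemize}
The contribution is therefore $O((\delta^2\log\Delta)^7\Delta/Q)=o(1)$.

\medskip
By Lemma \ref{lemcount}, some proper coloring has no obstruction, and it remains to check (A4). Two distinct pairs of the same class are at distance more than $4$ in $\Gamma$, since otherwise a shortest path between two such pairs would give a tangle. Hence the sets $N_2(e)$ in (A4) are disjoint and avoid the class of $v$.

Now let $g\in N_2(e)$ and $g'\in N_2(e')$ be in the same class. List at most two conflicts leading from $e$ to $g$, then one link for each of at most four pairs connecting $e$ to $e'$ in $H$, then at most two conflicts leading from $e'$ to $g'$. Each conflict after the first has a pair whose color has already appeared. As there is no tangle, its other pair either has a new color or has no new vertex. So each color other than $\sigma(v)$ appears on a single pair of the list, and $g=g'$.
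\end{proof}

\section{Coloring conflict systems}\label{secsystems}
In this section we prove Theorem \ref{thmsystem}. We fix $r$ and put
$$K=\varepsilon\log D\,,\qquad B=e^K=D^\varepsilon\,,\qquad T=\lceil B^a\rceil\,,\qquad h=1/T\,.$$
Here $a$ is a large absolute constant, $\varepsilon$ is small in terms of $a$, and $D$ is large in terms of $a$, $\varepsilon$ and $r$. In particular $T\le D^{0.01}$.

We write $X\lesssim Y$ or $X=O^*(Y)$ if $|X|\le B^cY$ for an absolute constant $c$ that depends on neither $a$ nor $\varepsilon$. Thus $X\lesssim h$ implies $X\le1/B$, and $X\lesssim1$ implies $X\le D^{0.01}$. Finally, let $\varphi(x)=x\log x-x+1$, with $\varphi(0)=1$, so that $0\le\varphi(x)\le(x-1)^2$.

\subsection{Two tools}
\begin{lemma}\label{lemconc}
Let $F$ be a function of independent variables $\omega_i$ such that replacing $\omega_i$ by $\omega_i'$ changes $F$ by at most $b_i(\omega_i)+b_i(\omega_i')$. If $0\le b_i\lesssim D^{0.2}$ and $\sum_i\E b_i\lesssim D$, then
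$$\Prob(|F-\E F|>D^{2/3})\le\exp(-D^{0.1})\,.$$
\end{lemma}
\begin{proof}
The increments of the Doob martingale are at most $b_i(\omega_i)+\E b_i\le2D^{0.21}$ in absolute value. Their conditional variances sum to at most $4\sum_i\E b_i^2\le4D^{1.22}$. Freedman's inequality \cite{Freedman} bounds the probability by $2\exp(-D^{4/3}/(8D^{1.22}+4D^{0.21+2/3}))$.
\end{proof}

Consider now a graph with weights $m(e)$ on its vertices, and write $\sim$ for adjacency. Put
$$s(e)=\sum_{f\sim e}m(f)\,,\qquad t(e)=\sum_{f\sim e}\ \sum_{f'\sim e,\,f'\sim f}m(f)m(f')\,.$$
There are two kinds of \emph{operations}, each with a \emph{support} and an \emph{effect} $g$.
\begin{itemize}
\item A \emph{tilt} is given by multipliers $\mu(e)\ge0$ that equal $1$ outside its support. Its effect is
$g(e)=\varphi(\mu(e))+\sum_{f\sim e}m(f)(\mu(e)-1)(\mu(f)-1)$.
\item The \emph{drop} at $e$ has support $\{e\}$. Its effect is $K-s(e)$ at $e$, $-m(e)$ at each neighbor of $e$, and $0$ elsewhere.
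\end{itemize}
The next statement is the local weight adjustment lemma of \cite[Section 2]{OpenAI}. We have divided its inequality by the weight of the vertex and replaced its explicit parameters by upper bounds.

\begin{theorem}[\cite{OpenAI}]\label{thmadjust}
For every $r\ge4$ there are $\beta_0,A_0\ge1$ such that the following holds for all large $K$, with $P=\exp(A_0\log^2K)$. Take a $K_r$-free graph with positive weights such that $s\le K$, and a partition of its vertices such that every vertex has at most one neighbor in each part. Then there are finitely many operations, with effects $g_i$, supports $J_i$ and rates $\rho_i\ge0$, such that every vertex $e$ satisfies
\begin{equation}\label{eqadjust}
t(e)+\sum_i\rho_ig_i(e)\le\beta_0s(e)\qquad\text{and}\qquad\sum_{i:\,e\in J_i}\rho_i\le K^4\,.
\end{equation}
All multipliers are at most $P$. Each support meets each part in at most $P$ vertices and lies in a ball of radius $A_0\log K$.
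\end{theorem}

Note that $P=B^{o(1)}$. We also need a bound on the total size of the supports.

\begin{corollary}\label{coradjust}
Take an induced subgraph of the graph $\Gamma$ of a $(D,r)$-system, partitioned by the classes, with positive weights such that $s\le K$. Then the conclusion of Theorem \ref{thmadjust} holds with $|J_i|\le D^{1.2}$ for all $i$, provided that $\beta_0s(e)$ is replaced by $\beta_0s(e)+D^{-0.09}$.
\end{corollary}
\begin{proof}
Let $p=\lceil D^{1.1}\rceil$, and let $\Omega$ be the set of maps from the classes to $\{1,\dots,p\}$. For a class $\kappa$, let $\Omega_\kappa=\{\ell\in\Omega:\ell(\kappa)=1\}$, a set of size $N=|\Omega|/p$. Write $[e]$ for the class of $e$.

Form a graph with a vertex $(e,\ell)$ of weight $m(e)/N$ for each $e$ and each $\ell\in\Omega_{[e]}$. Join $(e,\ell)$ to $(f,\ell')$ when $e\sim f$, $\ell'([f'])\ne1$ for every other neighbor $f'$ of $e$, and $\ell([e'])\ne1$ for every other neighbor $e'$ of $f$. Partition this graph by the second coordinate. It satisfies the hypotheses of Theorem \ref{thmadjust}, which provides operations on it.

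Choose $\ell_\kappa\in\Omega_\kappa$ uniformly and independently for each class, and identify $e$ with $(e,\ell_{[e]})$. Each operation and each outcome give, by restriction, an operation on the original graph. Its rate is the old rate times the probability of the outcome, and we ignore empty supports. The bounds on rates, multipliers, parts and radii are inherited.

The neighbors of a pair are in distinct classes, so a given edge is missing under this identification with probability at most $\eta=2D\log D/p$. Average the first inequality of \eqref{eqadjust} over the copies of $e$. Restoring the missing edges increases the term $t(e)$ by at most $3\eta K^2$ and the contribution of the tilts by at most $\eta K^5P^2$. It can only decrease the contribution of the drops and increase $s(e)$.

For a fixed operation and a fixed value of $\ell_{[e]}$, the restricted support has expected size at most $P+P|\Omega|/N=P(1+p)$. We discard the restricted operations with a support larger than $D^{1.2}$. By Markov's inequality, those containing $e$ have total rate at most $K^4P(1+p)/D^{1.2}$, and each has $|g(e)|\le P^2(1+K)$. All these errors are $D^{-0.1+o(1)}$.
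\end{proof}

\subsection{Coloring in rounds}
Let $\beta=300(1+\beta_0)$ and $A=\beta/\varepsilon$. After $j$ rounds we use the parameters
$$\theta=(1-h/100)^j\qquad\text{and}\qquad d=\theta AD\,.$$
We only consider $\theta\ge1/(2K)$, so that $jh\lesssim1$, $j\le D^{0.02}$ and $d=DB^{o(1)}$.

A \emph{state} consists of a good partial coloring, a number $M(e)\in[0,B^2]$ for each pair, and a set of \emph{dropped} pairs that includes the forbidden ones. Let $W$ be the set of uncolored vertices. A pair inside $W$ is \emph{open} if it is not dropped and $M(e)\le B$, and it is \emph{closed} otherwise. An open pair has weight $m(e)=\beta M(e)/d$, and $s$ and $t$ refer to the subgraph of $\Gamma$ induced by the open pairs. The \emph{cost} of a pair inside $W$ is
$$c(e)=\varphi(M(e))+\begin{cases}M(e)s(e)&\text{if $e$ is open,}\\KM(e)&\text{if $e$ is dropped,}\\0&\text{otherwise.}\end{cases}$$
A closed pair has $c(e)\ge(K-1)M(e)$. Consequently $c(e)\ge1/10$ whenever $e$ is closed or $M(e)<1/2$.

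For $v\in W$, let $\Phi(v)$ be the total cost of the pairs inside $W$ that contain $v$. We set $M(xy)=1$ when $xy$ is not a pair (also when $x=y$), and we write
$$Z=M-1\,,\qquad R(x,y)=\sum_{z\in V}Z(xz)Z(yz)\,.$$
A state has \emph{age $j$} if
\begin{itemize}
\item[(I1)] every open pair has $s(e)\le K$, and has $M(e)=0$ if one of its partners is monochromatic,
\item[(I2)] $\Phi(v)\le\theta Kd/100$ for all $v\in W$,
\item[(I3)] $\sum_y|Z(xy)|\le jhB^9D$ for all $x\in V$,
\item[(I4)] $\sum_{y\ne x}(|R(x,y)|-jD^{2/3})^+\le jD^{1.01}$ for all $x\in V$.
\end{itemize}
Theorem \ref{thmsystem} is a consequence of the following lemma.

\begin{lemma}\label{lemround}
If $\theta>1/K$, then a state of age $j$ can be turned into a state of age $j+1$ by using at most $\lceil hd\rceil$ new colors.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmsystem}]
Start with $W=V$, $M=1$ and only the forbidden pairs dropped. By (A1) and (A2), $s\le K$ and $\Phi\le2KD$, so this state has age $0$. Apply Lemma \ref{lemround} until $\theta\le1/K$. This uses at most $101AD$ colors, and now $\Phi\le d/100$.

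Each $v\in W$ is then in at most $d/10$ pairs inside $W$ that are closed or have $M<1/2$. It is in at most $d^2/100$ conflicts between two of the other pairs inside $W$, since each such conflict contributes at least $1/d$ to $\Phi(v)$. Color $W$ with $\lceil2d\rceil$ new colors so that none of the former pairs is monochromatic and none of these conflicts has two monochromatic pairs. This is possible by Lemma \ref{lemcount} with $\alpha=1/2$, since $4/20+16/400\le1/2$. By (I1), the resulting coloring is good.
\end{proof}

\subsection{One color class}
Fix a state of age $j$. For a pair inside $W$, let
$$\nu(e)=n(e)/D+|Z(e)|+\one[e\text{ is closed}]\,,$$
and let $\nu=0$ elsewhere. We have $c(e)\lesssim\nu(e)\lesssim1$. By (A2), (I2) and (I3), we also have $\sum_y\nu(xy)\lesssim D$ for every $x$.

\begin{lemma}\label{lemclass}
There is a random set $I\subseteq W$ such that
\begin{enumerate}
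\item[(a)] $\Prob(x\in I)\ge1/(2d)$ for every $x\in W$,
\item[(b)] $I$ contains no closed pair, and $\Prob(e\subseteq I)\le2M(e)/d^2$ for every open pair $e$,
\item[(c)] $\sum_{y\in I}\nu(xy)\lesssim1$ for every $x$ and every outcome,
\item[(d)] $I$ is a function of independent variables attached to the vertices, and whether $x\in I$ depends only on those within distance $T+2$ of $x$ in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We run $T$ steps $i=0,\dots,T-1$ on $W$, starting from $w_0=1$. Let $\bar w_i(x)=w_i(x)\one[w_i(x)\le B]$ and $p_i(x)=\bar w_i(x)/(dT)$. Let $N_i(x)$ count the points in $[0,p_i(x)]$ of a fresh Poisson process of unit rate on $[0,B/(dT)]$. If $w_i(x)>B$, let $w_{i+1}(x)=w_i(x)$. Otherwise, with $0^0=1$, let
$$w_{i+1}(x)=w_i(x)\prod_{z\in W}M(xz)^{N_i(z)}e^{-p_i(z)Z(xz)}\,.$$
Write $\E_i$ for the expectation given the earlier steps, and put $\zeta_i(x,y)=\sum_{z\in W}p_i(z)Z(xz)Z(yz)$. The generating function of the Poisson law shows that $w_i(x)$ is a martingale and that, when $w_i(x),w_i(y)\le B$,
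\begin{align}
\E_i[w_{i+1}(x)w_{i+1}(y)]&=w_i(x)w_i(y)e^{\zeta_i(x,y)}\,,\label{eqP1}\\
\E_i[\varphi(w_{i+1}(x))]&=\varphi(w_i(x))+w_i(x)\sum_{z\in W}p_i(z)\varphi(M(xz))\,,\label{eqP2}\\
\E_i[N_i(x)w_{i+1}(y)]&=p_i(x)M(xy)w_i(y)\,.\label{eqP3}
\end{align}

We first bound the correlations. Fix $x$ and let $u_z=p_i(z)Z(xz)$. Then $\|u\|_1\lesssim1/T$ and $\|u\|_\infty\lesssim1/(DT)$, so $|\zeta_i|\le1$. By (I4) and $R(z,z)\lesssim D$,
$$\sum_y\zeta_i(x,y)^2\le\sum_{z,z'}|u_zu_{z'}R(z,z')|\lesssim\|u\|_1^2D^{0.7}+\|u\|_1\|u\|_\infty D^{1.03}\lesssim\frac{D^{0.7}}{T^2}\,.$$
Let $\eta(x,y)=2B^2\sum_i\E|\zeta_i(x,y)|$. By \eqref{eqP1} and the triangle inequality,
\begin{equation}\label{eqeta}
\E[\bar w_i(x)\bar w_i(y)]\le1+\eta(x,y)\qquad\text{and}\qquad\sum_y\eta(x,y)^2\lesssim D^{0.7}\,.
\end{equation}
Now \eqref{eqP2}, (I2) and the Cauchy--Schwarz inequality give
$$\E\varphi(w_T(x))\le\frac1d\sum_{z\in W}\varphi(M(xz))(1+\eta(x,z))\le\frac K{100}+O^*(D^{-0.15})\,.$$
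Since $\varphi(w)\ge(K-1)w$ for $w>B$, and a weight above $B$ never changes, we get $\E\bar w_i(x)\ge0.98$ for every $i$.

Let $N(x)=\sum_iN_i(x)$ and $S=\{x:N(x)\ge1\}$. The $N(x)$ are bounded by independent Poisson variables of mean $B/d$. Hence
$$\Prob(x\in S)\ge\E N(x)-B^2/d^2\ge0.97/d\,.$$
For $x\ne y$ and $i<l$, equation \eqref{eqP3} and the martingale property give $\E[N_i(x)\bar w_l(y)]\le M(xy)\E[p_i(x)\bar w_i(y)]$. Summing over all pairs of steps, we obtain
\begin{equation}\label{eqpair}
\Prob(x,y\in S)\le\E[N(x)N(y)]\le\frac{M(xy)(1+\eta(x,y))+B^2/T}{d^2}\,.
\end{equation}

We obtain $I$ from $S$ by two kinds of deletion. First, we delete both ends of every pair $xy\subseteq S$ that has $\eta(x,y)>1/2$, has $M(xy)<2B^2/T$, or is closed. Then (b) follows from \eqref{eqpair}. Let us bound the probability that a given $x$ is deleted in this way.
\begin{itemize}
\item There are $O^*(D^{0.7})$ pairs with $\eta(x,y)>1/2$, and each lies in $S$ with probability at most $B^2/d^2$. They contribute $o(1/d)$.
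\item There are $O^*(D)$ other pairs with $M(xy)<2B^2/T$. By \eqref{eqpair}, they contribute $O^*(h/d)=o(1/d)$.
\item The $O^*(D)$ remaining closed pairs satisfy $\sum M(xy)\le\Phi(x)/(K-1)\le d/99$. They contribute at most $0.02/d$.
\end{itemize}

Second, by the comparison with independent Poisson variables and Chernoff's bound, there is an absolute constant $c$ such that $\sum_{y\in S}\nu(zy)>B^c$ has probability at most $e^{-B}$ for each $z$. Whenever this happens, we delete all the neighbors of $z$ in $H$. This gives (c), and it deletes $x$ with probability at most $D^3e^{-B}=o(1/d)$. So (a) holds, and (d) is clear from the construction.
\end{proof}

\subsection{One round}
\begin{proof}[Proof of Lemma \ref{lemround}]
We describe a random round, show that each requirement fails with very small probability, and then apply Lemma \ref{lemcount}. Primes refer to the new state.

\medskip\noindent\emph{The round.} Take $\lceil hd\rceil$ independent copies of the set of Lemma \ref{lemclass}, one for each new color. Their restrictions to different classes are independent. A vertex is \emph{covered} if it is in some copy, which has probability at least $h/3$. A pair is \emph{active} if it is contained in some copy. Only open pairs can be active, and $f$ is active with probability at most $3hM(f)/d=h_0m(f)$, where $h_0=3h/\beta$. A vertex is \emph{spoiled} if it is in an active pair that has an active partner. Each covered vertex that is not spoiled receives the color of a copy containing it. By (I1) and (b), the coloring remains good.

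A pair is \emph{heavy} if $n(e)\ge D/B^5$. Each vertex is in $O^*(D)$ heavy pairs. Apply Corollary \ref{coradjust} to the subgraph $\Gamma^*$ induced by the heavy open pairs of positive weight, and perform each operation independently with probability $h_0\rho_i$. We regard the activation of $f$ as a tilt with multiplier $0$ on the open partners of $f$, and we give drops the multiplier $1$.

Activations and operations are called \emph{triggers}. A trigger $\omega$ has a probability $\pi_\omega$, multipliers $\mu_\omega$, and an effect $g_\omega$ computed in the graph of all open pairs. The triggers whose support contains $e$ have total probability
\begin{equation}\label{eqlambda}
\lambda(e)\le3hBn(e)/d+hK^4\one[e\text{ is heavy}]\le hB^6n(e)/D\lesssim h\,.
\end{equation}
An open pair $e$ is \emph{hit} if one of these triggers occurs. Let $\xi_0(e)$ be $1$ if none of them occurs, $\mu_\omega(e)$ if only $\omega$ occurs, and $0$ if several occur. Put
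$$\xi(e)=\xi_0(e)/\E\xi_0(e)\qquad\text{and}\qquad M'(e)=M(e)\xi(e)\,.$$
As $\xi(e)\le2P$, we have $M'(e)\le B^2$. Pairs that are not open keep their value.

We drop $e$ if a drop at $e$ is performed. Finally, we drop all the pairs that would be open in the new state and have $s'(e)>K$. This last step increases no cost. It ensures (I1), since $M'(e)=0$ whenever an open pair $e$ has an active partner.

\medskip\noindent\emph{Expected costs.} For an open pair, let $\chi(e)$ be the indicator that no drop at $e$ is performed, and let
$$c^\circ(e)=\varphi(M'(e))+M'(e)\Big((1-\chi(e))K+\chi(e)\sum_{f\sim e,\ f\text{ open}}\chi(f)\xi(f)m(f)\Big)\,.$$
For a closed pair, let $c^\circ(e)=c(e)$. Every pair inside $W'$ satisfies $c'(e)\le c^\circ(e)/(1-h/100)$.

Let $e\sim f$ be open. By (A4), the triggers whose support contains $e$ or $f$ are independent. Two of them occur together with probability $O^*(h^2)$. Expanding to first order, we obtain
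\begin{align*}
\E\varphi(M'(e))&=\varphi(M(e))+M(e)\sum_\omega\pi_\omega\varphi(\mu_\omega(e))+O^*(\lambda(e)^2)\,,\\
\E[\xi(e)(1-\chi(e))]&=\sum_{\omega\text{ drop at }e}\pi_\omega+O^*(\lambda(e)^2)\,,\\
\E[\xi(e)\xi(f)\chi(e)\chi(f)]&=1+\sum_\omega\pi_\omega(\mu_\omega(e)-1)(\mu_\omega(f)-1)-\sum_{\substack{\omega\text{ drop}\\\text{at $e$ or $f$}}}\pi_\omega+O^*(h^2)\,.
\end{align*}
Therefore
$$\E c^\circ(e)=c(e)+M(e)\sum_\omega\pi_\omega g_\omega(e)+O^*(h^2n(e)/D)\,.$$
Activations contribute at most $h_0(s(e)+t(e))$ to the sum. Let $t^*(e)$ be the part of $t(e)$ that comes from triangles of $\Gamma^*$. Operations contribute at most $h_0(\beta_0s(e)-t^*(e)+D^{-0.09})$ if $e\in\Gamma^*$, and at most $0$ otherwise.

The nonzero terms of $t(e)-t^*(e)$ involve a pair that is not heavy. So there are at most $3n(e)D/B^5$ of them, and each is at most $(\beta B/d)^2$. By (A2), the sum of $M(e)(t(e)-t^*(e))$ over the open pairs at a vertex is at most $D/B$. Since $h_0(1+\beta_0)=h/100$, every $v\in W$ satisfies
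\begin{equation}\label{eqcost}
\sum_{e\ni v,\ e\subseteq W}\big(\E c^\circ(e)-(1+h/100)c(e)\big)^+\le3hD/B\,.
\end{equation}

\medskip\noindent\emph{Condition (I2).} Fix $v\in W$. In the sums below, $u$ ranges over the neighbors of $v$ in $H[W]$. Let $X=\sum_{u\text{ not covered}}c(uv)$, so that $\E X\le(1-h/3)\Phi(v)$. By (c), Lemma \ref{lemconc} applies to $X$ as a function of the copies, with $b(I)=\sum_{u\in I}c(uv)$.

Let $k_u$ be the number of conflicts between two active pairs, one of which contains $u$. By \eqref{eqlambda}, we have $c^\circ(e)\le B^c(\nu(e)+\one[e\text{ is hit}])$ for an absolute constant $c$. Hence $(1-h/100)\Phi'(v)\le Y$ whenever $v\in W'$, where
$$Y=\sum_{u\text{ not covered}}c^\circ(uv)+B^c\sum_{u\text{ covered}}\big(\nu(uv)k_u+\one[uv\text{ is hit}]\big)\,.$$

Condition on the restrictions of all the copies to the class of $v$. By (A4), $c^\circ(uv)$ depends on them only through the activation of $uv$. This event has probability $O^*(1/D)$, and it does not occur if $u$ is not covered. So by \eqref{eqcost}, the first sum has conditional expectation at most $(1+h/100)X+4hD/B$.

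By (c), the conditional expectation of $k_u$ is $O^*(h)$ times the number of copies containing $u$. Moreover, $uv$ is hit with probability $O^*(h\nu(uv))$. Applying (c) again to each of the $\lceil hd\rceil$ copies, we see that the rest of $Y$ has conditional expectation $O^*(h^2D)$, which is at most $hD/B$.

By (A4), $Y$ is now a function of independent triggers, and we check the hypotheses of Lemma \ref{lemconc}. Suppose that the support of a trigger contains $i_1$ pairs at $v$ and $i_2$ partners of pairs at $v$. Apart from the terms $k_u$, this trigger changes $Y$ by $O^*(i_1+i_2/D)$.
\begin{itemize}
\item For an operation, $i_1\le P$ and $i_2\le D^{1.2}$.
\item For an activation, $i_1\le1$ and $i_2\le D\log D$.
\end{itemize}
By \eqref{eqlambda} and (A2), the sum of $\pi_\omega(i_1+i_2/D)$ over all triggers is $O^*(D)$. An activation also changes at most two of the $k_u$, each by at most $1$. These changes of $Y$, weighted by their probabilities, sum to $O^*(h^2D)$ as above. So Lemma \ref{lemconc} applies, with $b_\omega$ equal to the bound on the change when $\omega$ occurs and to $0$ otherwise.

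Thus, except with probability $2\exp(-D^{0.1})$, we have
\begin{equation}\label{eqY}
Y\le(1+h/100)(1-h/3)\Phi(v)+6hD/B\,.
\end{equation}
As $D/B=o(\theta Kd)$, this implies $\Phi'(v)\le(1-h/100)^2\theta Kd/100$, which is (I2).

\medskip\noindent\emph{Conditions (I3) and (I4).} Fix $x\in V$. For an open pair, $\E|M'(e)-M(e)|\le B^2\lambda(e)$. So $\sum_y|M'(xy)-M(xy)|$ has expectation at most $hB^8D\log D$.

The sum $R(x,y)$ can change only if $y$ is within distance $2$ of $x$ in $H$. For $y\ne x$, we have
$$\E R'(x,y)-R(x,y)=\sum_z\operatorname{Cov}(M'(xz),M'(yz))\,.$$
By (A4), the only triggers shared by $xz$ and $yz$ are operations whose support contains both, and the covariance is $O^*(1)$ times their total probability. A support contains at most $P$ pairs of a class, so
$$\sum_{y\ne x}|\E R'(x,y)-R(x,y)|\lesssim P\sum_z\lambda(xz)\lesssim D\,.$$

Both $\sum_y|M'(xy)-M(xy)|$ and $R'(x,y)$ are functions of independent triggers, by (A4). A trigger changes them by $O^*(1)$, and the relevant triggers have total probability $O^*(D)$. By Lemma \ref{lemconc}, each of these quantities is within $D^{2/3}$ of its expectation, except with probability $\exp(-D^{0.1})$. If this holds for all $x$ and $y$, then the new state satisfies (I3) and (I4).

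\medskip\noindent\emph{Counting.} The bad events are the failures of \eqref{eqY} and of the last concentration estimates. Attach the coin of each operation to a vertex of a pair in its support, and group all the randomness attached to a vertex into one variable. Call two vertices related if they lie in a common pair or conflict. Each vertex is related to at most $D^3$ others.

By (d) and the bound on the radius of the supports, a bad event at $v$ depends only on the variables within $O(T)$ steps of $v$ for this relation. So, with $L=\exp(D^{0.02})$, each bad event depends on at most $L$ variables and each variable is involved in at most $L$ bad events.

Declare $S\subseteq V$ valid if no bad event with all its variables in $S$ occurs, and take $\alpha=1-1/(2L)$. The bad events that involve $x$ form a cover at $x$, with weights $1$. The left-hand side of \eqref{eqcover} is at most $4L\exp(-D^{0.1})\le1-\alpha$. By Lemma \ref{lemcount}, some outcome avoids all the bad events, and it gives a state of age $j+1$.
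\end{proof}

\section{Conclusion}
Theorem \ref{thmstar} determines $\chi_s(\Delta)$ up to a constant factor. Our constant is very large, mainly because $r$ comes from Ramsey's theorem, and it would be interesting to find the right one. The product of two colorings in Section \ref{secstar} uses that all vertices have the same palette, so we have not proved the list version.

The same kind of gap appears for the acyclic chromatic number, for which the bounds of \cite{AMR} are $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ and $O(\Delta^{4/3})$. A cycle of length four is also a conflict between its two diagonals, so it is natural to try Theorem \ref{thmsystem} there. However, our proof of (A3) does not carry over to the range of codegrees that matters for that problem, and we leave this question open.

\end{document}
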